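# A short proof of the Betz–Teufel theorem on superadiabatic couplings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Betz and Teufel determined the exponentially small coupling that remains in the optimal superadiabatic basis of a generic two-level system. We give a short, self-contained proof of their theorem, for the same basis and with the same error terms and uniformity. Their nonlinear recursion is replaced by a scalar linear one, normalised at the point where it is evaluated. The only tools are majorant series, Stirling's formula and Euler's product for the sine.

## 1. The theorem

### The superadiabatic basis

Let $\theta$ be real and smooth near a compact interval $I$, which may be a single point. Put $f=\theta'/2$ and

$$
H=\frac12\begin{pmatrix}\cos\theta&\sin\theta\\ \sin\theta&-\cos\theta\end{pmatrix},\qquad
U_0=\begin{pmatrix}\cos\frac\theta2&\sin\frac\theta2\\ -\sin\frac\theta2&\cos\frac\theta2\end{pmatrix},\qquad
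H_a=\begin{pmatrix}\frac12&i\varepsilon f\\ -i\varepsilon f&-\frac12\end{pmatrix}.
$$

Then $U_0(i\varepsilon\partial_t-H)U_0^*=i\varepsilon\partial_t-H_a$. The sign of the second row of $U_0$ is chosen so that the adiabatic coupling is $i\varepsilon\theta'/2$, as in [BT2].

By Lemma 1 below, there is a unique formal series $P=\sum_{j\ge0}\varepsilon^jP_j(t)$ with

$$
P_0=\operatorname{diag}(1,0),\qquad P^2=P,\qquad i\varepsilon P'=[H_a,P], \tag{1}
$$

and its coefficients are self-adjoint. The truncation $\Pi=\sum_{j\le n}\varepsilon^jP_j$ is the $n$-th superadiabatic projection, written in the adiabatic basis. Let $\delta=\sup_I\|\Pi-P_0\|$.

Suppose $\delta\le\frac14$. The eigenvalues $\lambda_+$ and $\lambda_-$ of $\Pi$ then lie within $\delta$ of $1$ and $0$. A unit eigenvector $(u,v)^T$ for $\lambda_+$ satisfies $\lambda_+|v|\le\delta$, because the second row of $P_0$ vanishes. So we can fix its phase by $u>0$, and we obtain a smooth unitary matrix

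$$
V=\begin{pmatrix}u&-\bar v\\ v&u\end{pmatrix},\qquad |v|\le\tfrac43\delta,\qquad \|V-1\|\le3\delta . \tag{2}
$$

The matrix $U=V^*U_0$ is the superadiabatic unitary $U^n_\varepsilon$ of [BT1, §3]. If $\delta>\frac14$ we set $V=1$; see comment (c) below. In both cases $\det V=1$, so

$$
U(i\varepsilon\partial_t-H)U^*=i\varepsilon\partial_t-\widetilde H,\qquad
\widetilde H=V^*H_aV-i\varepsilon V^*V'=:\begin{pmatrix}\rho&c\\ \bar c&-\rho\end{pmatrix},
$$

with $\rho$ real.

### Statement

Given $t_c>0$, let $n$ be the even integer

$$
n=t_c/\varepsilon-1+\sigma,\qquad 0\le\sigma<2 .
$$

Following [BT2], define

$$
\|g\|_{I,\alpha,\tau}=\sup_{t\in I}\,\sup_{k\ge0}\,|g^{(k)}(t)|\,\frac{\tau^{\alpha+k}}{\Gamma(\alpha+k)} .
$$

**Theorem** (Betz–Teufel [BT2, Theorem 1]). *Let $J_c\subset(0,\infty)$ and $J_\alpha\subset(0,1)$ be compact intervals, and let $\varepsilon_0=\frac12\min J_c$. There is a locally bounded function $\phi$, with $\phi(x)=O(x)$ as $x\to0$, such that the following holds for all $\theta$ and $I$, all $t_c\in J_c$, all $0<\varepsilon\le\varepsilon_0$ and all $t\in I$.*

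*(i) If $\tau\ge t_c$ and $M=\|\theta'\|_{I,1,\tau}<\infty$, then*

$$
|\rho-\tfrac12|\le\varepsilon^2\phi(M),\qquad
|c|\le\sqrt\varepsilon\,e^{-\frac{t_c}\varepsilon\left(1+\ln\frac\tau{t_c}\right)}\phi(M),\qquad
\|U-U_0\|\le\varepsilon\,\phi(M).
$$

*(ii) Let $\gamma,t_r\in\mathbb R$ and $\alpha\in J_\alpha$. Suppose that*

$$
\theta'(t)=i\gamma\Big(\frac1{t-t_r+it_c}-\frac1{t-t_r-it_c}\Big)+\theta_r'(t)
$$

*and that $M=\max\{\|\theta'\|_{I,1,t_c},\ \|\theta_r'\|_{I,\alpha,t_c},\ |\gamma|\}<\infty$. Then*

$$
|c(t)-c_\varepsilon(t)|\le\varepsilon^{\frac32-\alpha}e^{-t_c/\varepsilon}\phi(M),
$$

*where*

$$
c_\varepsilon(t)=2i\sqrt{\frac{2\varepsilon}{\pi t_c}}\,\sin\frac{\pi\gamma}2\;e^{-\frac{t_c}\varepsilon}\,e^{-\frac{(t-t_r)^2}{2\varepsilon t_c}}
\cos\Big(\frac{t-t_r}\varepsilon-\frac{(t-t_r)^3}{3\varepsilon t_c^2}+\frac{\sigma(t-t_r)}{t_c}\Big).
$$

Three comments relate this to the statement in [BT2].

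**(a)** There, part (ii) also assumes that $t_r\in I\subset[t_r-t_c,t_r+t_c]$ and that $\gamma$ lies in a compact subset of $(0,\infty)$. We need neither assumption. The entry $|\gamma|$ in our $M$ is absent there, but it is redundant when $t_r\in I$. Indeed, for even $k$ the $k$-th derivative of the pole term at $t_r$ has modulus $2|\gamma|k!\,t_c^{-k-1}$, while that of $\theta_r'$ is $o(k!\,t_c^{-k})$. Hence $2|\gamma|\le\|\theta'\|_{I,1,t_c}$.

**(b)** The arXiv version of [BT2] prints the last term of the phase as $\sigma t/t_c$, which is its value for $t_r=0$. Translation invariance forces the form above, which is also the one in [BJT, Theorem 2].

**(c)** By (12) below, $\delta\le\frac14$ as soon as $\varepsilon$ is small in terms of $M$. A convention for the other case is needed only because $\varepsilon_0$ is independent of $M$. For fixed $\varepsilon$ and large $M$, the matrix $\Pi$ can have a double eigenvalue and then singles out no basis (see the final remark).

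### Previous work and what is new

Berry [Be] and Berry and Lim [BL] predicted the universal form of superadiabatic transitions by non-rigorous arguments. Hagedorn and Joye [HJ] confirmed the prediction for one Hamiltonian, with $\gamma=\frac12$ and $\theta_r'=0$. Betz and Teufel treated every $\gamma$ with $\theta'_r=0$ in [BT1], and the general case in [BT2]. Their method was adapted to a non-self-adjoint problem in [BJT]. I know of no other proof of the general theorem.

The proof in [BT2] studies a nonlinear system of three recursions for the entries of $P_j$. It has three substantial parts:

1. an a priori bound, which rests on a combinatorial lemma with a long proof;
2. the asymptotics for $\theta_r'=0$, imported from [BT1];
3. a perturbation argument around that case, using a second-order integro-differential recursion whose integration constants are controlled by part 1.

What is new here is the proof. Since $P$ does not depend on how a formal solution of the Schrödinger equation is normalised, we may compute $P(t_0)$ from the solution normalised *at $t_0$ itself*. That solution obeys a scalar linear recursion in which all integration constants vanish. Part 1 then reduces to the one-line estimate (5) and a geometric series. Parts 2 and 3 are replaced by a single induction, Lemma 3. No result of [BT1] or [BT2] is used.

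Several ingredients are borrowed, and each is proved below in the form needed.

- The linear recursion is the classical adiabatic series. Solving it for a single pole to obtain the sine is the heuristic of [Be, BL].
- The norms are those of [BT2], read as Cauchy majorants.
- The use of the partial fraction identity $pq=(p+q)/2$ in §4 comes from [HJ, §3].
- The expansion in Lemma 2 is a quantitative case of an argument of Bender [Ben]; see also [Bo].
- Formula (13) for the coupling is essentially that of [BT1, §3].

### Conventions

Replace $t,\varepsilon,\tau$ by $(t-t_r)/t_c,\ \varepsilon/t_c,\ \tau/t_c$, taking $t_r=0$ in part (i). This preserves $n,\sigma,U,\rho,c$ and $\|\theta'\|_{I,1,\tau}$. It multiplies $\|\theta_r'\|_{I,\alpha,t_c}$ by $t_c^{1-\alpha}$. Since $J_c$ is compact, we may therefore assume

$$
t_c=1,\qquad t_r=0,\qquad 0<\varepsilon\le\tfrac12,\qquad \tau\ge1 .
$$

In part (ii) we put $\tau=1$, so that $\|\theta'\|_{I,1,\tau}\le M$ in both parts.

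Constants $C$ and $O(\cdot)$ depend at most on $J_\alpha$. The letter $\phi$ denotes a quantity $M\Psi(M)$, where $\Psi$ is a nondecreasing function depending at most on $J_\alpha$. Both $C$ and $\phi$ may change from one occurrence to the next.

## 2. A linear recursion for the projection

Fix $t_0\in I$. Define

$$
D=-i\partial_t,\qquad D^{-1}g=i\int_{t_0}^tg,\qquad Lg=Dg-f\,D^{-1}(fg),\qquad b_j=L^{j-1}f\quad(j\ge1).
$$

Complex conjugation acts on formal series in $\varepsilon$ coefficient by coefficient.

**Lemma 1.** *Problem (1) has exactly one solution. For every choice of $t_0$,*

$$
P(t_0)=\frac1{1+w\bar w}\begin{pmatrix}1&i\bar w\\-iw&w\bar w\end{pmatrix},\qquad w=\sum_{j\ge1}\varepsilon^jb_j(t_0). \tag{3}
$$

*Proof.* Suppose two solutions agree below order $j$ and differ by $\Delta$ at order $j$. Then (1) gives $[P_0,\Delta]=0$ and $P_0\Delta+\Delta P_0=\Delta$. Hence $(2P_0-1)\Delta=0$, so $\Delta=0$. This proves uniqueness.

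Put $b=\sum_{j\geq1}\varepsilon^jb_j$ and $a=1-D^{-1}(fb)$. Since $b=\varepsilon f+\varepsilon Lb$, we have

$$
Da=-fb,\qquad b=\varepsilon(Db+fa).
$$

These equations say that $\psi=(a,-ib)^T$ satisfies $i\varepsilon\psi'=(H_a-\frac12)\psi$. As $H_a$ is self-adjoint, $\psi^*\psi$ is independent of $t$, and $P=\psi\psi^*/(\psi^*\psi)$ solves (1). Finally $a(t_0)=1$, which gives (3). ∎

The functions $b_j$ depend on $t_0$, but $P$ does not. All estimates below are uniform in $t_0$, so the resulting bounds on $P_j$ hold throughout $I$.

## 3. Factorial bounds

For $s>0$, let $[g]_s$ be the least $A\in[0,\infty]$ such that the Taylor series $\sum_k g^{(k)}(t_0)x^k/k!$ is majorised, coefficient by coefficient in absolute value, by $A(\tau-x)^{-s}$. Equivalently,

$$
[g]_s=\Gamma(s)\,\|g\|_{\{t_0\},s,\tau}.
$$

In particular $|g(t_0)|\le\tau^{-s}[g]_s$. Majorants can be multiplied, differentiated and integrated, so

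$$
[gh]_{s+s'}\le[g]_s[h]_{s'},\qquad [Dg]_{s+1}\le s[g]_s,\qquad [D^{-1}g]_s\le\frac1s[g]_{s+1}. \tag{4}
$$

Since $[f]_1\le M$, these rules give the basic estimate

$$
[Lg]_{s+1}\le s\Big(1+\frac{M^2}{s^2}\Big)[g]_s. \tag{5}
$$

**Lemma 2.** *At the point $t_0$,*

$$
\|P_j\|\le\phi\,\frac{(j-1)!}{\tau^{j}}\quad(j\ge1),\qquad
\big|(P_j)_{12}-i\bar b_j\big|\le\phi\,\frac{(j-2)!}{\tau^{j}}\quad(j\ge2).
$$

*Proof.* Iterating (5) gives $[b_j]_j\le M(j-1)!\prod_{l=1}^{j-1}(1+M^2/l^2)$. Hence

$$
|b_j(t_0)|\le A\,(j-1)!\,\tau^{-j},\qquad A=Me^{2M^2}.
$$

Next, $\sum_{l=0}^kl!\,(k-l)!\le3\,k!$, because each term with $0<l<k$ is at most $(k-1)!$. By induction on $d$, the coefficient of $\varepsilon^j$ in a product of $d$ factors $w$ or $\bar w$ has modulus at most $(3A)^d(j-d)!\,\tau^{-j}$. It vanishes if $d>j$.

Expand the denominator in (3) as a geometric series. For each $d$, each matrix entry contains at most one such product, with a coefficient of modulus one. The terms with $d=1$ are $i\bar w$ and $-iw$, off the diagonal. Since $(j-d)!\,(d-2)!\le(j-2)!$, the terms with $d\ge2$ contribute to an entry of $P_j$ at most

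$$
\tau^{-j}\sum_{d=2}^j(3A)^d(j-d)!\le9A^2e^{3A}\,(j-2)!\,\tau^{-j}.
$$

Both claims follow. ∎

## 4. The late coefficients

In this section we assume the hypotheses of part (ii), so $\tau=1$. Put

$$
p=\frac1{1-it},\qquad q=\bar p,\qquad\kappa=\frac\gamma2,\qquad r=\frac{\theta'_r}2 .
$$

Then

$$
f=\kappa(p+q)+r,\qquad Dp=p^2,\qquad Dq=-q^2,\qquad pq=\tfrac12(p+q).
$$

We have $[p]_1,[q]_1\le1$, since $|p(t_0)|\le1$, and $[r]_\alpha\le\Gamma(\alpha)M$. Because $\tau=1$, we also have $[1]_s=1$, and $[g]_s$ is nonincreasing in $s$.

**Lemma 3.** *For odd $N\ge3$ and $t\in I$,*

$$
\Big|\frac{(P_N)_{12}(t)}{(N-1)!}-\frac{2i}\pi\sin\frac{\pi\gamma}2\,\operatorname{Re}\big(p(t)^N\big)\Big|\le\phi\,N^{\alpha-1}. \tag{6}
$$

*Proof.* **Step 1: the action of $L$ on a pole.** Let $j\ge1$ and $s=j-1+\alpha$. Note that $s\ge\alpha j$.

The identity $qp^j=\frac12(p^j+qp^{j-1})$ gives $[qp^j]_j\le1$ by induction. Therefore

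$$
fp^j=\kappa p^{j+1}+h,\qquad h=(\kappa q+r)p^j,\qquad[h]_{s+1}\le\phi .
$$

Integrating and using (4), we get

$$
D^{-1}(fp^j)=\frac\kappa jp^j+\tilde h,\qquad \tilde h=D^{-1}h-\frac\kappa jp(t_0)^j,\qquad[\tilde h]_s\le\frac\phi j .
$$

Thus $L(p^j)=(j-\kappa^2/j)\,p^{j+1}-\frac\kappa jh-f\tilde h$, and so

$$
\Big[L(p^j)-\Big(1-\frac{\kappa^2}{j^2}\Big)D(p^j)\Big]_{j+\alpha}\le\frac\phi j. \tag{7}
$$

The same holds with $q$ in place of $p$, because $\overline{Lg}=-L\bar g$ and $\overline{Dg}=-D\bar g$.

**Step 2: summing the errors.** Define

$$
m_j=D^{j-1}(p+q)=(j-1)!\,\big(p^j+(-1)^{j-1}q^j\big),\qquad
\beta_j=\kappa\prod_{l=1}^{j-1}\Big(1-\frac{\kappa^2}{l^2}\Big).
$$

Then $|\beta_j|\le\phi$ and $|\beta_{j+1}-\beta_j|\le\phi/j^2$. Euler's product for the sine therefore gives

$$
\Big|\beta_j-\frac{\sin\pi\kappa}\pi\Big|\le\frac\phi j. \tag{8}
$$

The remainders $R_j=b_j-\beta_jm_j$ satisfy $R_1=r$ and

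$$
R_{j+1}=LR_j+\beta_j\Big(Lm_j-\Big(1-\frac{\kappa^2}{j^2}\Big)Dm_j\Big).
$$

Put $E_j=[R_j]_{j-1+\alpha}/\Gamma(j-1+\alpha)$, so that $E_1\le M$. Apply (5) to the first term on the right and (7) to the second. Then divide by $\Gamma(j+\alpha)$, which is bounded above and below by constant multiples of $j^\alpha(j-1)!$. This yields

$$
E_{j+1}\le\Big(1+\frac{M^2}{\alpha^2j^2}\Big)E_j+\frac\phi{j^{1+\alpha}},
$$

with $\phi$ independent of $j$. Since $\sum j^{-2}$ and $\sum j^{-1-\alpha}$ converge, $\sup_jE_j\le\phi$. Hence

$$
|b_j(t_0)-\beta_jm_j(t_0)|\le\phi\,\Gamma(j-1+\alpha)\le\phi\,(j-1)!\,j^{\alpha-1}. \tag{9}
$$

For odd $N$ we have $m_N=2(N-1)!\operatorname{Re}(p^N)$. Now (8), (9) and the second estimate of Lemma 2 give (6) at the arbitrary point $t_0\in I$. ∎

## 5. Proof of the theorem

Put $N=n+1=1/\varepsilon+\sigma$. This integer is odd and at least $3$. Stirling's formula gives, uniformly in $\sigma\in[0,2)$,

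$$
\varepsilon^N(N-1)!=\sqrt{2\pi\varepsilon}\;e^{-1/\varepsilon}\,(1+O(\varepsilon)). \tag{10}
$$

Since $\tau^{-N}\le\tau^{-1/\varepsilon}$, Lemma 2 implies

$$
\varepsilon^N\|P_N\|\le\phi\,\sqrt\varepsilon\;e^{-(1+\ln\tau)/\varepsilon}. \tag{11}
$$

As $(n-1)\varepsilon<1$, the numbers $(j-1)!\,\varepsilon^j$ decrease for $1\le j\le n$. Their sum is thus at most $\varepsilon+(n-1)\varepsilon^2\le2\varepsilon$, and Lemma 2 gives

$$
\delta\le\phi\,\varepsilon/\tau. \tag{12}
$$

**The case $\delta>\frac14$.** Here $U=U_0$, $\rho=\frac12$ and $|c|\le M$. In part (ii) we also have $|c_\varepsilon|\le CM$. By (12), $1/\varepsilon\le\tau/\varepsilon\le4\phi$, so $\varepsilon^{-3/2}e^{\tau/\varepsilon}$ is bounded by a nondecreasing function of $M$. In other words, $M\le\phi\,\varepsilon^{3/2}e^{-\tau/\varepsilon}$. Since $1+\ln\tau\le\tau$, all claims follow in this case.

From now on assume $\delta\le\frac14$.

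**Two exact formulas.** The matrix $H_a$ equals $P_0-\frac12$ plus a term linear in $\varepsilon$. Truncating the differential equation in (1) therefore leaves a single term:

$$
i\varepsilon\Pi'-[H_a,\Pi]=\varepsilon^N[P_0,P_N].
$$

Conjugation by $V$ turns the left side into $i\varepsilon\Lambda'-[\widetilde H,\Lambda]$, where $\Lambda=V^*\Pi V=\operatorname{diag}(\lambda_+,\lambda_-)$. The $(1,2)$ entry reads

$$
(\lambda_+-\lambda_-)\,c=\varepsilon^N\big(V^*[P_0,P_N]V\big)_{12}. \tag{13}
$$

Next, the real part of the $(1,1)$ entry of $V\widetilde H=H_aV-i\varepsilon V'$ gives

$$
u\,(\rho-\tfrac12)=\operatorname{Re}\big((c+i\varepsilon f)\,v\big). \tag{14}
$$

**Part (i).** We have $[P_0,P_N]_{12}=(P_N)_{12}$ and $|\lambda_+-\lambda_--1|\le2\delta$. So (2) and (13) give

$$
\big|c-\varepsilon^N(P_N)_{12}\big|\le C\delta\,\varepsilon^N\|P_N\|. \tag{15}
$$

Together with (11), this proves the bound on $c$. In particular $|c+i\varepsilon f|\le\phi\varepsilon$. By (2) and (12),

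$$
u\ge\tfrac12,\qquad |v|\le\phi\varepsilon,\qquad \|U-U_0\|=\|V-1\|\le\phi\varepsilon .
$$

Now (14) gives $|\rho-\frac12|\le\phi\varepsilon^2$.

**Part (ii).** By (11) and (12), the right side of (15) is at most $\phi\,\varepsilon^{3/2}e^{-1/\varepsilon}$. Insert (6) and (10), using $N\ge1/\varepsilon$ and $|\sin\frac{\pi\gamma}2|\le2M$. This gives

$$
\Big|c-2i\sqrt{\frac{2\varepsilon}\pi}\,\sin\frac{\pi\gamma}2\;e^{-1/\varepsilon}\operatorname{Re}(p^N)\Big|\le\phi\,\varepsilon^{\frac32-\alpha}e^{-1/\varepsilon}.
$$

It remains to show that, uniformly in $t\in\mathbb R$,

$$
p^N=e^z+O(\varepsilon),\qquad z=-\frac{t^2}{2\varepsilon}+i\Big(\frac t\varepsilon-\frac{t^3}{3\varepsilon}+\sigma t\Big).
$$

For $|t|\ge1$, both $|p^N|$ and $|e^z|$ are at most $2^{-1/(2\varepsilon)}=O(\varepsilon)$.

For $|t|\le1$ we have $\log p=it-\frac{t^2}2-\frac{it^3}3+O(t^4)$, so $N\log p-z=O(t^2+t^4/\varepsilon)$. Both $N\log p$ and $z$ have real part at most $-t^2/(4\varepsilon)$, because $\ln(1+t^2)\ge t^2/2$. Hence

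$$
|p^N-e^z|\le C\Big(t^2+\frac{t^4}\varepsilon\Big)e^{-t^2/(4\varepsilon)}\le C\varepsilon .
$$

This completes the proof. ∎

**Remark** (on comment (c); not used in the proof). For any $\varepsilon>0$ and any even $n\ge4$, there is a polynomial $\theta$ for which $\Pi(t_0)$ has a double eigenvalue. Indeed, $i^{j-1}b_j(t_0)$ equals $f^{(j-1)}(t_0)$ plus a real polynomial in the lower derivatives of $f$ at $t_0$. These real numbers can therefore be prescribed freely for $j\le n$. Choose

$$
\varepsilon^n|b_{n/2}(t_0)|^2=\tfrac12,\qquad b_{n/2+2}(t_0)=-\varepsilon^{-2}b_{n/2}(t_0),
$$

and let the other $b_j(t_0)$ with $j\le n$ vanish. Then (3) gives $\Pi(t_0)=\operatorname{diag}(\frac12,\frac12)$. Polynomials satisfy the hypothesis of part (i), so a statement with $\varepsilon_0$ independent of $\theta$ needs some convention such as ours.
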